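\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Regret}}
\DeclareMathOperator{\peak}{peak}

\begin{document}

\title{The Price of Many Worlds: Optimal Regret for\\ Online Allocation under Unknown Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online allocation, $T$ requests compete for $m$ limited resources and must be served as they arrive. Balseiro, Lu and Mirrokni showed that dual mirror descent has regret $O(\sqrt T)$ on i.i.d.\ input and the optimal competitive ratio on adversarial input. If requests are correlated over an unknown time scale $k$, such as a period or a mixing time, their regret bound is of order at least $k\sqrt T$.

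We give a first-order dual algorithm that knows neither $k$ nor the range of the rewards. It has the optimal competitive ratio up to an additive term $H$ chosen by the user. With $B$ of order $\sqrt{kT\log m}$, its regret is $O(B\sqrt{1+\log^+(B/H)})$, plus a term linear in the amount of corruption. This is minimax optimal whenever $B\le H$. We also prove that the logarithmic factor is necessary when there are many resources. Hence no algorithm is optimal on all of these inputs at once, and ours attains the best possible trade-off in that regime. For i.i.d.\ input with unbounded rewards, a second algorithm attains the optimal relative loss without solving linear programs or being given an estimate of the optimum.
\end{abstract}

\section{Introduction}

An advertiser who paces a budget and an airline that sells seats face the same difficulty: whatever is spent on the current request is unavailable for later ones. A standard solution is to attach a price to each resource and to move that price according to recent consumption. How fast it should move depends on the traffic. Fast updates suit independent arrivals. When traffic has cycles or bursts, fast updates chase the fluctuations, and the decision maker saves in good times and spends in bad ones.

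Balseiro, Lu and Mirrokni~\cite{BLM} analyzed such updates for general, possibly non-convex, allocation problems. Their dual mirror descent algorithm has guarantees for i.i.d., corrupted, ergodic, periodic and adversarial input. The guarantees are not all optimal for the same step size. For input of period $q$ they obtain regret $O(\sqrt{qT})$ if the step size is tuned to $q$, and $O(q\sqrt T)$ otherwise. Their bounds are also polynomial in the number of resources unless the scale of the rewards is known.

This paper asks whether one fast algorithm can have the optimal rate in all of these worlds and, if not, what has to be given up.

\subsection{Main Contributions}

Let $\bar f$ be the largest reward, and let $\alpha$ be the largest ratio between the consumption of a request and the per-period budget. For a tolerance $H>0$, write
\[
L=1+\ln m,\qquad B_k=\sqrt{k\alpha LT},\qquad \lambda(x)=1+\max\{0,\log_2(x/H)\}.
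\]
Our main algorithm is given $T$, the budgets, $\alpha$ and a tolerance $H\ge B_1$. In each period it solves at most two single-request problems and performs $O(m+\log T)$ arithmetic operations.

\begin{itemize}
\item On stochastic input with time scale $k$ and corruption $\delta$, its regret is $O(\bar f(B_k\sqrt{\lambda(B_k)}+\delta))$, for all $k$ and $\delta$ simultaneously (Theorem~\ref{thm:main}). The input class contains the four stochastic models of \cite{BLM}. For i.i.d.\ input the bound is $O(\bar f\sqrt{\alpha LT})$. The corresponding bounds of \cite{BLM} are $O(\bar f\alpha\sqrt{mT})$, and $O(\bar f\alpha\sqrt{LT})$ when $\bar f$ is known.

\item On adversarial input it earns a fraction $1/\alpha$ of the hindsight optimum, less $O(\bar fH)$ (Theorem~\ref{thm:adv}).

\item The rate $B_k$ is optimal for every algorithm. For $\alpha=2$ and $m\ge(T/k)^3$, the factor $\sqrt{\lambda(B_k)}$ is optimal among algorithms with the adversarial guarantee above (Theorem~\ref{thm:lower}). Some loss is unavoidable even with a single resource (Proposition~\ref{prop:one}).
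\end{itemize}

The table shows the rates for fixed $m,\alpha,\bar f$, when neither the period $q$ nor the mixing time $\tau$ is known and $2\le q,\tau\le T/\ln^2T$. All three columns are asymptotically $\alpha$-competitive.

\begin{center}
\begin{tabular}{lccc}
\hline
Input & \cite{BLM} & $H=T/\ln T$ & $H=B_1$\\
\hline
I.i.d.\ with $\delta$ corruptions & $\sqrt T+\delta$ & $\sqrt T+\delta$ & $\sqrt T+\delta$\\
Periodic & $q\sqrt T$ & $\sqrt{qT}$ & $\sqrt{qT\log q}$\\
Markov & $\tau\sqrt T\log T$ & $\sqrt{\tau T}$ & $\sqrt{\tau T\log\tau}$\\
Adversarial (additive term) & $\sqrt T$ & $T/\log T$ & $\sqrt T$\\
\hline
\end{tabular}
\end{center}

The i.i.d.\ bound also holds for random-order input (Theorem~\ref{thm:ro}). Finally, if only i.i.d.\ input is of interest, a second algorithm earns a fraction $1-O(\sqrt{\alpha L/T})$ of the optimum with no bound on the rewards (Theorem~\ref{thm:rel}).

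\subsection{Related Work}

\paragraph{Stochastic inputs.} For i.i.d.\ and random-order packing problems the optimal relative loss is of order $\sqrt{\alpha L/T}$. The lower bound is due to Agrawal, Wang and Ye~\cite{AWY}. Kesselheim et al.~\cite{KRTV} match it, with the column sparsity in place of $m$, by solving a linear program in each period. The dual algorithms of \cite{AD,GM} need an estimate of the optimum, or solve linear programs to obtain one. Our i.i.d.\ rates are therefore known; what we remove is the need for estimates and linear programs. Exponential prices that are not normalized were used by Ghuge, Singla and Wang~\cite{GSW}, also with an estimate of the optimum. Under further assumptions on i.i.d.\ input, first-order methods can have regret far below $\sqrt T$ \cite{LZ,Lyu}.

For dependent requests, the best previous bounds that we know of in this model are those of \cite{BLM}. Dorfman and Levy~\cite{DL} adapt to an unknown mixing time in stochastic optimization, up to logarithmic factors. Kim and Lee~\cite{KL} extend that approach to stochastic constraints that may be violated.

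\paragraph{Adversarial inputs.} The ratio $\alpha$ is optimal by a construction of Balseiro and Gur~\cite{BG}, whose stages of increasing rewards we reuse. Simultaneous stochastic and adversarial guarantees have been extended to other feedback models and constraints \cite{CCK,CSCM}. For AdWords, vanishing regret is known to be incompatible with a constant competitive ratio~\cite{MOZ}. In our setting the optimal ratio is compatible with vanishing regret, and the conflict concerns the rates. Braverman et al.~\cite{B1,B2} study regret against strategies whose spending is close to even.

\paragraph{Other related work.} Our algorithm combines three existing ideas. It selects a step size by comparisons in the manner of Lepski~\cite{Lep}. It samples one base algorithm per period and uses importance weights, as in \cite{ALNS}. It increases its stake in a risky strategy only out of past gains, as in \cite{EKMW,KP}, where a similar square root of a logarithm appears. What has to be added for allocation is that changing the stake consumes resources, and that the base algorithms have no common guarantee on arbitrary sequences that is strong enough for the stochastic bound.

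\section{Problem Formulation and Algorithm}\label{sec:model}

In period $t=1,\dots,T$ the decision maker sees a request $\gamma_t=(f_t,b_t,\cX_t)\in\cS$ and picks an action $x_t\in\cX_t$, which earns $f_t(x_t)$ and consumes $b_t(x_t)\in\RR^m_+$. We measure each resource in units of its per-period budget. The hindsight optimum is then
\[
\OPT=\sup\Big\{\sum_{t}f_t(x_t):\ x_t\in\cX_t,\ \sum_t b_t(x_t)\le T\one\Big\}.
\]
An online algorithm may randomize, independently of the input, but must meet the resource constraints with probability one. Its total reward is $R$, and $\Reg=\E[\OPT-R]$.

\begin{ass}\label{ass}
For a known $\alpha\ge1$, every request has $f\ge0$ and $b(\cX)\subseteq[0,\alpha]^m$, and has a void action $0\in\cX$ with $b(0)=0$. The function $f(x)-\mu^\top b(x)$ attains its maximum for each $\mu\in\RR^m_+$.
\end{ass}

The assumption is in force throughout, and all objects are taken to be measurable. No convexity is required. The smallest valid $\alpha$ is the competitive ratio $\alpha^*$ of \cite{BLM}. The letters $C,c$ denote positive absolute constants, which we have not tried to optimize.

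\subsection{The Dual Problem}

For a request $\gamma=(f,b,\cX)$, define
\[
f^*(\mu)=\sup_{x\in\cX}\{f(x)-\mu^\top b(x)\},\qquad D(\mu|\gamma)=f^*(\mu)+\one^\top\mu,\qquad v(\gamma)=f^*(0).
\]
We abbreviate $D_t(\mu)=D(\mu|\gamma_t)$ and $v_t=v(\gamma_t)$, and set $\bar f=\sup_{\cS}v$. The function $D_t$ is convex, and it is $\alpha$-Lipschitz in the $\ell_1$ norm. For all $\mu\ge0$,
\begin{equation}\label{eq:dual}
\OPT\le\sum_tD_t(\mu),\qquad \frac{v_t}{\alpha}\le D_t(\mu)\le v_t+\|\mu\|_1 .
\end{equation}
The first inequality is weak duality. The second follows from $f_t^*(\mu)\ge(v_t-\alpha\|\mu\|_1)^+\ge v_t/\alpha-\|\mu\|_1$.

\subsection{Algorithm}

The building block is the multiplicative weights version of dual mirror descent. A \emph{learner} with scale $F$ and \emph{reserve} $h$ has step size $\theta=L/h$ and initial price $\mu=(F/m)\one$. It serves a request by setting
\[
x\in\arg\max_{x\in\cX}\{f(x)-\mu^\top b(x)\},\qquad \mu_j\leftarrow\mu_j\exp\big(\theta(b_j(x)-1)\big)\quad(j\le m).
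\]

\begin{lem}\label{lem:learner}
Suppose that a learner with $h\ge3\alpha L$ serves $n$ requests with $v_t\le F$, at prices $\mu_t$. With all sums taken over these requests:
\begin{enumerate}
\item[(i)] its price has $\ell_1$ norm at most $2F$, and each update moves it by at most $6\theta F$;
\item[(ii)] $\sum b_t(x_t)\le(n+h)\one$;
\item[(iii)] $\sum f_t(x_t)\ge\sum D_t(\mu_t)-Fh-3\theta\alpha Fn$;
\item[(iv)] $\sum(D_t(\mu_t)-D_t(\mu))\le2Fh+3\theta\alpha Fn$ for all $\mu\ge0$ with $\|\mu\|_1\le F$.
\end{enumerate}
\end{lem}

Proofs that are not given in the text are in the appendix.

Let $\beta_i=2^iB_1$, and let $K$ be the largest integer with $\beta_K\le T/3$. If $B_1>T/3$, our guarantees hold for the algorithm that always takes the void action, so we assume $K\ge0$. Algorithm~1 keeps a \emph{leader} at some level $\ell$ and a \emph{challenger} at each level $\ell<i\le K$. Higher levels move their prices more slowly over time. Challenger $i$ receives a share $p_i$ of the traffic, and its score $G_i$ estimates the dual value that would have been gained by giving it all of the traffic. A high score earns it a larger share. The reserve of each learner is saved in advance by idling.

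\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Algorithm 1} (tolerance $H\ge B_1$)

\smallskip
To \emph{launch} a level, replace its learner by a new one with scale $F$, and add $\lceil h\rceil$ to the counter $w$. Here $h=\beta_\ell$ for the leader. For challenger $i$ take $h=p_i\beta_i$, and reset $G_i=0$.

\smallskip
Start with $F=w=0$. In period $t$, compute $v_t$ and execute the first case that applies.
\begin{enumerate}
\item \emph{Record period} ($v_t>F$). Take the void action. Let $F$ be the least number $2^z\ge v_t$ with $z\in\mathbb Z$. Set $w=0$, $\ell=0$, and $p_i=3^{-i}$ for $1\le i\le K$. Launch all levels.
\item \emph{Idle period} ($F=0$ or $w>0$). Take the void action and set $w\leftarrow(w-1)^+$.
\item \emph{Active period.} Draw $I=I_t$, equal to $i$ with probability $p_i$ for each $i>\ell$, and to $\ell$ otherwise. The learner at level $I$ serves the request at its current price $\mu$. Put
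\[
d_t=D_t(\mu),\qquad u_t=d_t-\frac{v_t}\alpha,\qquad G_i\leftarrow G_i+\Big(\frac{1\{I=i\}}{p_i}-1\Big)u_t\quad(i>\ell).
\]
If $I>\ell$ and $G_I\ge32F\beta_I$, \emph{promote} level $I$ as follows.
\begin{enumerate}
\item Set $p_I\leftarrow\min\{1,\max\{2p_I,(H/\beta_I)^2\}\}$.
\item Find the least $\ell'\ge\ell$ with $\sum_{i>\ell'}p_i\le1/2$. If $\ell'>\ell$, discard the levels below $\ell'$, set $\ell=\ell'$, and launch the leader.
\item If $I>\ell$ still holds, launch challenger $I$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

The shares of the challengers sum to at most $1/2$, so a promotion at least doubles a share. A learner at level $i$ has
\begin{equation}\label{eq:h}
h\ge4^{-i}\beta_i=\alpha LT/\beta_i\ge3\alpha L,\qquad\text{and hence}\qquad\theta\alpha\le\beta_i/T\le1/3 .
\end{equation}
Thus Lemma~\ref{lem:learner} applies to every learner. By part (ii), and because a learner serves requests only after its own $\lceil h\rceil$ idle periods, the algorithm consumes at most $t\one$ in the first $t$ periods. In particular, it is feasible. By \eqref{eq:dual} we have $0\le u_t\le3F$, so only the score of the drawn level can increase.

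\subsection{Phases}

Let $F_t$ be the value of $F$ at the start of period $t$. For $F>0$, \emph{phase $F$} consists of the non-record periods with $F_t=F$. The scales that can occur sum to at most $4\bar f$. Within a given phase we use the following notation:
\begin{itemize}
\item $\cA$ is the set of active periods, $N$ is the number of idle periods, and $R_F$ is the reward;
\item $S$ is the sum of the reserves of all learners launched with scale $F$;
\item $\kappa$ is the highest promoted level, with $\kappa=0$ if there is no promotion.
\end{itemize}

\begin{lem}\label{lem:phase}
In each phase, $N\le\frac43S$ and $R_F\ge\sum_{t\in\cA}d_t-FS-Y$, where $Y\ge0$ and $\E Y\le6FB_1$. Moreover,
\[
S\le6\beta_\kappa\qquad\text{and}\qquad S\le38H+\frac3{8F}\sum_{t\in\cA}u_t .
\]
\end{lem}

The first bound on $S$ is used for stochastic input and the second for adversarial input.

\section{Stochastic Input Model}\label{sec:stoch}

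For a signed measure $\pi$ on $\cS$, write $\pi\phi=\int\phi\,d\pi$ and $\|\pi\|=\sup_{|\phi|\le1}|\pi\phi|$. Let $P_{t|s}$ be the conditional law of $\gamma_t$ given $\gamma_1,\dots,\gamma_s$, and let $\E_s$ be the corresponding conditional expectation.

\begin{defn}\label{def}
Let $k\ge1$ and $\delta\ge0$. An input belongs to $\cC(k,\delta)$ if there are a distribution $\bar P$ and signed measures $Z_0,\dots,Z_T$, with $Z_t$ determined by $\gamma_1,\dots,\gamma_t$ and $\|Z_t\|\le k$, such that
\[
e_t=P_{t|t-1}-\bar P+\E_{t-1}Z_t-Z_{t-1}\qquad\text{satisfies}\qquad\E\sum_{t=1}^T\|e_t\|\le\delta .
\]
\end{defn}

The measure $Z_t$ represents the total future deviation from $\bar P$ that can be foreseen at time $t$. Taking $Z_t=0$ shows that i.i.d.\ input belongs to $\cC(1,0)$. Other examples are in Section~\ref{sec:nonstat}. Our main result is the following.

\begin{thm}\label{thm:main}
Run Algorithm~1 with tolerance $H\ge B_1$. For every $k\ge1$, every $\delta\ge0$ and every input in $\cC(k,\delta)$ with $\bar f<\infty$,
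\[
\Reg\le C\bar f\Big(B_k\sqrt{\lambda(B_k)}+\delta\Big).
\]
\end{thm}

The proof uses the input model only through the next lemma, which rests on Gordin's martingale approximation~\cite{Gor}. For a set $J$ of periods, let $\peak_J(z_t)=\max_{0\le n\le T}\sum_{t\in J,\,t\le n}z_t$. We omit $J$ when it contains all periods.

\begin{lem}\label{lem:mix}
Let the input be in $\cC(k,\delta)$ with $k\le T$. Let $\phi_t:\cS\to[-a,a]$ be determined by $\gamma_1,\dots,\gamma_{t-1}$ and by randomness independent of the input, and suppose that $\bar P\phi_t\le0$. With $V=\sum_{t<T}\|\phi_{t+1}-\phi_t\|_\infty$,
\[
\E\peak(\phi_t(\gamma_t))\le C\big(a\sqrt{kT}+a\delta+k\,\E V\big).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are four steps. We first reduce the regret to a shortfall in dual value and the cost of the reserves. We then bound the shortfall through a slowly moving price, and show that high levels are promoted only if the shortfall is large. The last step combines the bounds.

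Fix a level $r\in\{0,\dots,K\}$ and put
\[
\cE=\lambda(\beta_r)\beta_r+k\alpha LT/\beta_r+\delta .
\]
We will show that $\Reg\le C\bar f\cE$. As the regret is at most $\bar fT$, we may assume $\cE\le T$. Then $k\le T$ and $\lambda(\beta_r)\le T/\beta_r$. Note also that $k\alpha$, $\sqrt{kT}$ and $B_1$ are all at most $\cE$.

\paragraph{Step 1 (The benchmark).} For $F\in[0,\infty]$, let $D^F(\mu|\gamma)=1\{v(\gamma)\le F\}f^*(\mu)+\one^\top\mu$, and let $\mu^F$ minimize $\bar PD^F(\mu|\cdot)$ over $\mu\ge0$. Comparison with $\mu=0$ gives $\|\mu^F\|_1\le\min\{F,\bar f\}$. The functions $\phi_t=D(\mu^\infty|\cdot)-D(\mu^{F_t}|\cdot)$ satisfy the hypotheses of Lemma~\ref{lem:mix} with $a=3\bar f$ and $V\le8\alpha\bar f$. Together with \eqref{eq:dual}, this gives
\begin{equation}\label{eq:bench}
\E\,\OPT\le\E\sum_tD_t(\mu^{F_t})+C\bar f\cE .
\end{equation}
A record period contributes at most $v_t+F_t\le2F_{t+1}$ to the sum, and a period with $v_t=F_t=0$ contributes nothing. So the periods outside the phases contribute at most $8\bar f$.

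Now fix a scale $F$, and let $X=\peak_{\cA}(D_t(\mu^F)-d_t)$. In the phase we have $D_t(\mu^F)\le2F$, and Lemma~\ref{lem:phase} gives $S\le6\beta_\kappa$ and $N\le8\beta_\kappa$. Hence
\begin{equation}\label{eq:phase}
\sum_{t\in\text{phase }F}D_t(\mu^F)-R_F\le X+22F\beta_\kappa+Y .
\end{equation}

\paragraph{Step 2 (Dual performance).} When $F_t=F$, define a price $\nu_t$ from the state at the start of period $t$. If $\ell<r$, it is the price of challenger $r$. If $\ell\ge r$, it is the average of the current prices under the probabilities with which the levels are drawn. Let $\phi_t=D^F(\mu^F|\cdot)-D^F(\nu_t|\cdot)$ when $F_t=F$, and let $\phi_t=0$ otherwise. Then $|\phi_t|\le3F$ and $\bar P\phi_t\le0$. Put
\[
X_1=\peak(\phi_t(\gamma_t)),\qquad X_2=\peak_{\cA}(D_t(\nu_t)-d_t).
\]
Removing the idle periods changes a partial sum of $\phi_t(\gamma_t)$ by at most $3FN$, so
\begin{equation}\label{eq:X}
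X\le X_1+X_2+24F\beta_\kappa .
\end{equation}

To bound $X_1$, we list the ways in which $\nu_t$ can move in the $\ell_1$ norm.
\begin{itemize}
\item A learner at level $i\ge r$ updates its price. It is drawn with probability at most $h/\beta_i$ and moves by at most $6FL/h$. The expected total over all periods and levels is at most $12FLT/\beta_r$.
\item Level $r$ is promoted, which moves $\nu_t$ by at most $4F$. For $n\ge2$, the $n$-th challenger at this level has a share between $2^{n-2}(H/\beta_r)^2$ and $1/2$. So there are at most $2\lambda(\beta_r)$ such challengers.
\item The leader changes to a level at least $r$. This happens at most $K-r+1$ times, and each time $\nu_t$ moves by at most $4F$.
\item While $\ell\ge r$, a share rises from $p$ to $p'\le1/2$ and the leader stays. Then $\nu_t$ moves by at most $p'F+2pF+2(p'-p)F=3p'F$. The total is at most $3F$ for each level above $r$.
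\end{itemize}
Both $K-r+1$ and $\lambda(\beta_r)$ are at most $T/\beta_r$. The periods with $F_t=F$ form an interval, whose two ends add at most $6F$ to $V$. Hence $\E V\le C\alpha FLT/\beta_r$, and Lemma~\ref{lem:mix} gives $\E X_1\le CF\cE$.

To bound $X_2$, condition on the input and consider an active period. If $\ell<r$, let $\omega_t=1\{I_t=r\}/p_r$. Since $\omega_tu_t=\omega_t(D_t(\nu_t)-v_t/\alpha)$, we have
\[
D_t(\nu_t)-d_t=(\omega_t-1)u_t+\xi_t,\qquad \xi_t=(1-\omega_t)(D_t(\nu_t)-v_t/\alpha).
\]
If $\ell\ge r$, let $\xi_t$ be the mean of $d_t$ over the draw of $I_t$, minus $d_t$. Then $D_t(\nu_t)-d_t\le\xi_t$ by convexity.

The $\xi_t$ are martingale differences with second moments at most $9F^23^r\le9F^2\beta_r^2/T$. By Doob's inequality, their peak has expectation at most $6F\beta_r$. The terms $(\omega_t-1)u_t$ are the increments of the scores at level $r$. By \eqref{eq:h} an increment is at most $3F/p_r\le F\beta_r$, so no such score ever exceeds $33F\beta_r$. There are at most $2\lambda(\beta_r)$ challengers at level $r$, and therefore $\E X_2\le72F\lambda(\beta_r)\beta_r\le72F\cE$.

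\paragraph{Step 3 (Promotions).} Keep the input fixed. Consider the first challenger at a level $i\ge1$, which has been present since the start of the phase. Let $\theta$ be its step size, and now let $\omega_t=3^i\,1\{I_t=i\}$. With sums over the active periods so far, its score is
\[
G_i=\sum\omega_t(d_t-D_t(\mu^F))+\sum(D_t(\mu^F)-d_t)+\sum(\omega_t-1)(D_t(\mu^F)-v_t/\alpha).
\]
By Lemma~\ref{lem:learner}(iv) and \eqref{eq:h}, the first sum is at most
\[
2F\beta_i+3\theta\alpha F\sum\omega_t\le5F\beta_i+3\theta\alpha F\sum(\omega_t-1).
\]
The second sum is at most $X$. Let $c_t=D_t(\mu^F)-v_t/\alpha+3\theta\alpha F\in[0,3F]$, and let $M_i$ be the peak of $(\omega_t-1)c_t$ over the active periods in the life of this challenger. We have shown that $G_i\le5F\beta_i+X+M_i$.

Put $\zeta=1/(3F\sqrt{3^iT})$. The martingale differences $\zeta(\omega_t-1)c_t$ have conditional second moments at most $1/T$. They are at most $1$ in absolute value, because $3^i\le\beta_i^2/T\le T$. The inequality $e^z\le1+z+z^2$ for $|z|\le1$ and the maximal inequality for nonnegative supermartingales give $\Pr(M_i\ge x)\le e^{1-\zeta x}$. Hence $M=\sum_i(M_i-F\beta_i)^+$ satisfies
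\[
\E M\le\sum_{i\ge1}9F\sqrt{3^iT}\,\exp\!\big(-\tfrac13(2/\sqrt3)^i\big)\le CF\sqrt T .
\]
If $\kappa\ge1$, then the first challenger at level $\kappa$ reached the score $32F\beta_\kappa$, so $26F\beta_\kappa\le X+M$. Using \eqref{eq:X}, and allowing for $\kappa=0$, we obtain
\begin{equation}\label{eq:kappa}
2F\beta_\kappa\le X_1+X_2+M+2FB_1 .
\end{equation}

\paragraph{Step 4 (Combining the bounds).} By \eqref{eq:X} and \eqref{eq:kappa}, the right side of \eqref{eq:phase} has expectation at most $CF\cE$. Summing over the scales and using \eqref{eq:bench} gives $\Reg\le C\bar f\cE$.

It remains to choose $r$. If $B_k\sqrt{\lambda(B_k)}>T/3$, the theorem is trivial. Otherwise, let $x=B_k/\sqrt{\lambda(B_k)}\le T/3$. Since $H\ge B_1$, we have $\lambda(B_k)\le1+\frac12\log_2k\le k$, and so $x\ge B_1$. Choose $r$ with $\beta_r\le x<2\beta_r$. Then $\cE\le3B_k\sqrt{\lambda(B_k)}+\delta$.
\end{proof}

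For $H=T$ the regret is $O(\bar f(B_k+\delta))$ for all $k$ and $\delta$. Adapting to the time scale is therefore free on its own. The factor $\sqrt{\lambda(B_k)}$ is paid only for protection against adversarial input, to which we now turn.

\section{Adversarial Input}

Call an algorithm \emph{$H$-safe} if, for every sequence of requests satisfying Assumption~\ref{ass},
\[
\E R\ge\OPT/\alpha-H\max_tv_t .
\]
If $H=o(T)$, such an algorithm is asymptotically $\alpha$-competitive in the sense of \cite{BLM}.

\begin{thm}\label{thm:adv}
Algorithm~1 with tolerance $H\ge B_1$ is $384H$-safe.
\end{thm}

\begin{proof}
Fix a phase and let $U=\sum_{t\in\cA}u_t\ge0$. By Lemma~\ref{lem:phase},
\[
\sum_{t\in\text{phase }F}\frac{v_t}\alpha-R_F\le FN+FS+Y-U\le\tfrac73FS+Y-U\le89FH+Y .
\]
The expectation is at most $95FH$. The scales sum to at most $4\max_tv_t$, and so do the values $v_t$ of the record periods. The claim follows from $\OPT\le\sum_tv_t$.
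\end{proof}

\section{Non-stationary Input}\label{sec:nonstat}

We first check that the three non-stationary models of \cite{BLM} satisfy Definition~\ref{def}, and then give lower bounds. The corollaries concern Algorithm~1 and bounded rewards.

\subsection{Independent Input and Corruptions}

\begin{cor}
If the requests are independent with laws $P_t$, and $\sum_t\|P_t-\bar P\|\le\delta$ for some distribution $\bar P$, then $\Reg\le C\bar f(B_1+\delta)$.
\end{cor}

This follows by taking $Z_t=0$. The linear dependence on $\delta$ is necessary by \cite[Theorem~4]{BLM}.

\subsection{Ergodic Input and Markov Chains}

\begin{cor}
If $k\ge1$ is an integer and $\|P_{t+k|t-1}-\bar P\|\le\epsilon$ for all $t\le T-k$, then $\Reg\le C\bar f(B_k\sqrt{\lambda(B_k)}+\epsilon T)$. If the requests form a Markov chain with mixing time $\tau\ge1$ and any initial law, then $\Reg\le C\bar fB_\tau\sqrt{\lambda(B_\tau)}$.
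\end{cor}

\begin{proof}
For the first claim take $Z_t=\sum_{s=t+1}^{\min\{t+k,T\}}(P_{s|t}-\bar P)$. Then $e_t=P_{t+k|t-1}-\bar P$ for $t\le T-k$ and $e_t=0$ otherwise, so the input is in $\cC(2k,\epsilon T)$.

For the second claim, let $\bar P$ be the stationary law. By definition, the $\tau$-step law from every state is within $1/2$ of $\bar P$ in our norm. By submultiplicativity, the $n$-step law is within $2\cdot2^{-\lfloor n/\tau\rfloor}$ of $\bar P$. So $Z_t=\sum_{s=t+1}^T(P_{s|t}-\bar P)$ has norm at most $4\tau$, and $e_t=0$.
\end{proof}

For a fixed chain the regret is $O(\sqrt T)$, which removes the factor $\log T$ from the bound of \cite{BLM}.

\subsection{Periodic Input}

An input is \emph{$q$-periodic} if $q$ divides $T$ and the consecutive cycles of $q$ requests are i.i.d. The dependence within a cycle is arbitrary.

\begin{cor}\label{cor:per}
On $q$-periodic input, $\Reg\le C\bar fB_q\sqrt{\lambda(B_q)}$.
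\end{cor}

\begin{proof}
Let $\bar P$ be the average of the marginals in a cycle, and take $Z_t=\sum_{s=t+1}^{q\lceil t/q\rceil}(P_{s|t}-\bar P)$. Then $\|Z_t\|\le2q$. At the start of a cycle, $e_t=0$ by independence and the choice of $\bar P$. In all other periods, $e_t=0$ by the tower rule.
\end{proof}

\subsection{Lower Bounds}

Ideally, an algorithm would be $O(B_1)$-safe and have regret $O(\bar fB_q)$ for every $q$. The next theorem shows that no such algorithm exists and that Corollary~\ref{cor:per} is tight.

\begin{thm}\label{thm:lower}
Let $n=T/q$ be an even integer that exceeds an absolute constant.
\begin{enumerate}
\item[(i)] Let $\alpha\ge2$ and $m\ge\alpha^2/2$. There is a $q$-periodic input with $\bar f\le2$ on which every algorithm has regret at least $c\min\{B_q,T\}$.
\item[(ii)] Let $\alpha=2$, $m\ge n^3$ and $H>0$. There is a $q$-periodic input with $\bar f\le2$ on which every $H$-safe algorithm has regret at least $c\min\{B_q\sqrt{\lambda(B_q)},T\}$.
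\end{enumerate}
\end{thm}

Part (i) adapts the construction of \cite{AWY}; see also \cite{AG}. Its case $q=1$ shows that the i.i.d.\ bound in Theorem~\ref{thm:main} is optimal jointly in $T$, $m$ and $\alpha$.

The idea of part (ii) is that a safe algorithm can neither spend ahead of its budget nor fall behind in reward. A policy with fluctuating consumption needs a stock of resources, and beyond $O(H)$ this stock must be bought out of past gains. On our instance it takes a long time for the stock to double, even if the distribution is known. A weaker form of this obstruction is present for any number of resources.

\begin{prop}\label{prop:one}
Let $\alpha=2$ and $m\ge1$, and let $q\ge H$ and $T/q$ be even integers. Put $r=\min\{\lfloor\log_2(q/H)\rfloor,T/(2q)\}$. There is a $q$-periodic input with $\bar f=1$ on which every $H$-safe algorithm has regret at least $q(r/8-3)$.
\end{prop}

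If $H=o(T)$ and $q=T/n$ for a fixed $n$, this regret is eventually at least $T/16-3T/n$. So even with one resource, an $o(T)$-safe algorithm cannot have regret $O(\sqrt{qT})$ uniformly in $q$.

\section{Extensions}\label{sec:ext}

\subsection{Random-Order Input}

\begin{thm}\label{thm:ro}
If a fixed collection of $T$ requests arrives in uniformly random order, then Algorithm~1 has $\Reg\le C\bar fB_1$.
\end{thm}

\subsection{Unbounded Rewards}

When a few rewards are very large, a bound proportional to $\bar f$ is weaker than a bound proportional to $\OPT$. For i.i.d.\ input, the following deterministic algorithm has a bound of the second kind. It needs one single-request optimization and $O(m)$ operations per period.

\medskip\noindent\textbf{Algorithm 2.} In stage $i=0,1,\dots$, let $h=2^i\lceil30B_1\rceil$ and $\theta=15L/h$.
\begin{enumerate}
\item Set $y=0$. For $h$ periods, take the void action and update $y\leftarrow y+f_t^*(y\one)/(mh)$.
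\item Set $\mu=(y/m)\one$. In each period take a maximizer $x_t$ of $f_t-\mu^\top b_t$, choosing the void action if $v_t=0$, and update $\mu_j\leftarrow\mu_j(1+\theta(b_{tj}(x_t)-1))$. End the stage as soon as $\sum(b_{tj}(x_t)-1)$, summed over this step, exceeds $h-\alpha$ for some $j$.
\end{enumerate}

\begin{thm}\label{thm:rel}
Algorithm~2 is feasible. On i.i.d.\ input with $\E v_t<\infty$ it satisfies
\[
\E R\ge\big(1-124\sqrt{\alpha L/T}\big)\,\E\,\OPT .
\]
\end{thm}

By Theorem~\ref{thm:lower}(i), whose instance has $\OPT\le2T$, the loss is optimal up to a constant factor.

\section{Conclusion and Future Directions}

One first-order algorithm attains the minimax regret on i.i.d., corrupted and periodic input, and the same rate on Markov input, without knowing the time scale or the range of the rewards. Requiring it to be $H$-safe costs a factor $\sqrt{\lambda(B_k)}$, and this factor is necessary when there are many resources.

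Three questions remain open. First, for fixed $m$ and $H\ll B_q$, our upper and lower bounds can differ by the factor $\sqrt{\lambda(B_q)}$. Second, our lower bounds for safe algorithms use adversarial rewards of arbitrary size, and they may fail if a bound on the rewards is known. Third, we do not know whether the relative guarantee of Algorithm~2 and the guarantees of Algorithm~1 can be obtained by a single algorithm.

\appendix

\section{Proofs in Section~\ref{sec:model}}

\subsection{Proof of Lemma~\ref{lem:learner}}

Write $b_t$ for $b_t(x_t)$. Comparison with the void action gives $\mu_t^\top b_t\le F$. Since $e^z\le1+z+z^2$ for $|z|\le1$, and $(b_{tj}-1)^2\le\alpha b_{tj}+1$, the updated price $\mu_t^+$ satisfies
\begin{equation}\label{eq:pot}
\|\mu_t^+\|_1\le\|\mu_t\|_1+\theta\mu_t^\top(b_t-\one)+\theta^2(\alpha F+\|\mu_t\|_1).
\end{equation}
As $\theta\le\theta\alpha\le1/3$, the right side is at most $(1-\frac23\theta)\|\mu_t\|_1+\frac43\theta F$. By induction, the norm of the price never exceeds $2F$. Also $\|\mu_t^+-\mu_t\|_1\le2\theta\mu_t^\top(b_t+\one)\le6\theta F$. This proves (i).

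The final price of resource $j$ is $(F/m)\exp(\theta\sum(b_{tj}-1))\le2F$. Hence $\sum(b_{tj}-1)\le\ln(2m)/\theta\le h$, which is (ii).

By \eqref{eq:pot},
\[
D_t(\mu_t)-f_t(x_t)=\mu_t^\top(\one-b_t)\le(\|\mu_t\|_1-\|\mu_t^+\|_1)/\theta+3\theta\alpha F .
\]
Summing and using $F/\theta\le Fh$ gives (iii). Finally, (ii) gives $\sum f_t(x_t)\le\sum D_t(\mu)+\mu^\top\sum(b_t-\one)\le\sum D_t(\mu)+Fh$. Together with (iii), this proves (iv). \qed

\subsection{Proof of Lemma~\ref{lem:phase}}

Every reserve is at least $3$, so $N\le\frac43S$. Lemma~\ref{lem:learner}(iii) gives the bound on $R_F$ with $Y=3\alpha F\sum_{t\in\cA}\theta_t$, where $\theta_t$ is the step size of the drawn learner. A learner at level $i$ is drawn with probability at most $h/\beta_i$. Hence $\E Y\le3\alpha FT\sum_iL/\beta_i\le6FB_1$.

A leader is launched at level $\ell\ge1$ only when
\begin{equation}\label{eq:leader}
\textstyle\sum_{i\ge\ell}p_i>1/2 .
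\end{equation}
The initial shares sum to less than $1/2$, so this requires $\ell\le\kappa$. The reserves of the leaders therefore total at most $2\beta_\kappa$. The shares of successive challengers at level $i$ at least double and are at most $1/2$, so their reserves total at most $\beta_i$. The levels up to $\kappa$ thus add at most $2\beta_\kappa$. The levels above $\kappa$ add at most $\sum_{i\ge1}3^{-i}\beta_i\le2B_1$. Hence $S\le6\beta_\kappa$.

For the second bound, let $W=\sum_{i=1}^Kp_i\beta_i$, using the last value that each $p_i$ takes in the phase. The reserves of the challengers total at most $2W$. By \eqref{eq:leader}, those of the leaders total at most $\max\{2B_1,4W\}$. So $S\le6W+2B_1$.

Each final $p_i$ either equals $3^{-i}$, or equals $\min\{1,(H/\beta_i)^2\}$, or equals $2p$, where $p$ is the share of a promoted challenger. In the last case, since $u_t\ge0$, the sum of $u_t$ over the periods served by that challenger is at least $32Fp\beta_i$. Different challengers serve different periods, and $\sum_i\min\{\beta_i,H^2/\beta_i\}\le4H$. Hence
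\[
W\le2B_1+4H+\frac1{16F}\sum_{t\in\cA}u_t .
\]
The claim follows from $B_1\le H$. \qed

\section{Proof of Lemma~\ref{lem:mix}}

Condition on the independent randomness. Put
\[
y_t=\phi_t(\gamma_t)-\bar P\phi_t+Z_t\phi_t,\qquad z_t=Z_{t-1}\phi_t,\qquad\xi_t=y_t-\E_{t-1}y_t .
\]
Definition~\ref{def} gives $\E_{t-1}y_t=z_t+e_t\phi_t$. Since $\bar P\phi_t\le0$, we have $\phi_t(\gamma_t)\le\xi_t+e_t\phi_t+(Z_{t-1}-Z_t)\phi_t$. Summation by parts yields
\[
\peak(\phi_t(\gamma_t))\le\peak(\xi_t)+a\sum_t\|e_t\|+2ak+kV .
\]
It remains to bound the martingale term. We have $y_t^2\le(Z_t\phi_t)^2+8a^2k$ and $(z_t+e_t\phi_t)^2\ge z_t^2-2a^2k\|e_t\|$. Moreover, $(Z_t\phi_t)^2-z_{t+1}^2\le2ak^2\|\phi_{t+1}-\phi_t\|_\infty$. Therefore
\[
\sum_t\E\xi_t^2=\sum_t\E\big[y_t^2-(z_t+e_t\phi_t)^2\big]\le8a^2kT+a^2k^2+2ak\,(a\delta+k\E V).
\]
Doob's inequality and $k\le T$ give $\E\peak(\xi_t)\le6a\sqrt{kT}+2ak+a\delta+k\E V$. The lemma follows because $k\le\sqrt{kT}$. \qed

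\section{Proofs in Section~\ref{sec:nonstat}}

\subsection{Proof of Theorem~\ref{thm:lower}(i)}

\paragraph{Step 1 (The instance).} Let $s_0$ be a large constant. Start with $G=\lfloor\alpha/2\rfloor$ and $z=\lfloor\log_2\sqrt{2m}\rfloor$. Decrease these positive integers one unit at a time, if necessary, until $s=n/(6Gz)\ge s_0$. Then $G+1\le\alpha$, $G2^z\le m$ and $Gz\ge c\min\{\alpha L,n\}$.

We use resources indexed by a group $g\le G$ and a vector $\sigma\in\{0,1\}^z$. Every request lets the decision maker choose $y\in[0,1]^G$, which earns $\sum_gy_g/G$ and consumes $y_g$ units of each resource in group $g$. In addition, a request may offer one item. For each pair $(g,i)$ with $i\le z$ there are three types of item:
\begin{itemize}
\item type 0 earns $1$ and consumes $G$ units of each resource $(g,\sigma)$ with $\sigma_i=0$;
\item type 1 earns $1$ and consumes $G$ units of each resource $(g,\sigma)$ with $\sigma_i=1$;
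\item type 2 earns $1/2$ and has the same consumption as type 1.
\end{itemize}
Each cycle consists of $q$ copies of one request. For each pair, the request offers these three types with probabilities $s/n$, $s/n$ and $\sqrt s/n$.

For a given pair, let $A_0,A_1,A_2$ be the numbers of cycles that offer each type, and let $qa_0,qa_1,qa_2$ be the numbers of items taken. Considering the most heavily used resource of each group shows that the reward is at most
\[
T+q\sum_{(g,i)}\big[a_0+a_1+a_2/2-\max\{a_0,a_1+a_2\}\big].
\]
In hindsight this value is attainable whenever at most $T/G$ items are taken in each group. The bracket is nondecreasing in $a_0$ and $a_1$. Let $\psi(a_2)$ be its value at $a_0=A_0$ and $a_1=A_1$.

The number $A$ of cycles that offer an item of a given group has mean and variance at most $n/(2G)$, so $\E(A-n/G)^+\le1/4$. Dropping one item costs at most $1$. Hence
\[
\Reg\ge q\sum_{(g,i)}\E\Big[\max_{[0,A_2]}\psi-\psi(a_2)\Big]-2qG .
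\]

\paragraph{Step 2 (The loss for one pair).} Let primes denote counts in the first half of the horizon. If $A_0\le A_1$, then $\psi$ has slope $-1/2$, and $\max\psi-\psi(a_2)\ge a_2'/2$. If $A_0\ge A_1+A_2$, then $\psi$ has slope $1/2$, and $\max\psi-\psi(a_2)\ge(A_2'-a_2')/2$.

For large $s_0$, Chebyshev's inequality shows that with probability at least $1/2$ we have $|A_0'-A_1'|\le2\sqrt s$ and $\sqrt s/4\le A_2'\le\sqrt s$. Condition on such a first half, including the algorithm's decisions. The contribution of the second half to $A_0-A_1$ is a centered sum of independent $\{-1,0,1\}$ variables with total variance $s$. By the Berry--Esseen theorem it is below $-2\sqrt s$ with probability at least $c$, and above $4\sqrt s$ with probability at least $c$. Also $A_2-A_2'\le\sqrt s$ with probability tending to one as $s\to\infty$. So each of the two cases above has conditional probability bounded below, and the expected loss for the pair is at least $c\sqrt s$.

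For large $s_0$ we conclude that $\Reg\ge cqGz\sqrt s=c\sqrt{qTGz/6}$, which proves the claim. \qed

\subsection{Constraints on Safe Algorithms}

Let $\alpha=2$ and let $T$ be even. A \emph{full request of value $M$} has one non-void action, which earns $M$ and consumes $2\cdot\one$. For a fixed sequence of requests, let $R_t$ and $Q_{tj}$ be the expected reward and the expected consumption of resource $j$ in the first $t$ periods.

\begin{lem}\label{lem:safe}
Suppose that $t\le T/2$ and $v_1,\dots,v_t\le1$. Every $H$-safe algorithm satisfies $R_t\ge\frac12\sum_{s\le t}v_s-H$, and $Q_{tj}\le t+4H$ for all $j$.
\end{lem}

\begin{proof}
If the remaining requests have no reward, then $\OPT=\sum_{s\le t}v_s$, and the first claim follows.

For the second claim, let $M\ge1$ and continue with full requests of value $M$ until period $T/2$. Let $n_1$ be the expected number of these that are accepted. If the later requests have no reward, safety gives $t+Mn_1\ge M(T/2-t)/2-HM$. If instead they are full requests of value $M^2$, of which $n_2$ are accepted in expectation, safety gives $MT+M^2n_2\ge M^2T/4-HM^2$. Feasibility requires $Q_{tj}+2n_1+2n_2\le T$. Hence $Q_{tj}\le t+4H+4T/M$. Now let $M\to\infty$.
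\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(ii)}

Let $\Lambda=\lfloor\min\{\log_2(B_q/H),n/L\}\rfloor$, and let $\Lambda_0$ be a large integer constant. If $\Lambda<\Lambda_0$, then either $\lambda(B_q)\le\Lambda_0+1$ or $T\le\sqrt{\Lambda_0}B_q$, and the claim follows from part (i). So assume $\Lambda\ge\Lambda_0$, in which case $n$ and $m$ are large as well.

\paragraph{Step 1 (The instance).} Put
\[
a=\Big\lfloor\frac{\ln m}7\Big\rfloor\ge\frac L{10},\qquad w=\Big\lfloor\frac n{2a\Lambda}\Big\rfloor\ge1,\qquad\varepsilon=\frac1{12\sqrt w}.
\]
Then $\varepsilon\ge1/n$ and $\varepsilon T\ge B_q\sqrt\Lambda/40$. Divide the first $\Lambda aw$ cycles into $\Lambda$ consecutive windows, each made of $a$ blocks of $w$ cycles. The windows cover between a quarter and a half of the horizon.

For cycle $i$, draw $\sigma_i\in\{-1,1\}^m$ uniformly and independently. All $q$ requests in the cycle have the same two non-void actions. The \emph{full} action earns $1$ and consumes $2\cdot\one$. The \emph{half} action earns $1/2+\varepsilon$ and consumes $\one+\sigma_i$.

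Let $\Delta=\max_j\max_{0\le s\le n}\sum_{i\le s}\sigma_{ij}$. The maximal form of Hoeffding's inequality gives $\Pr(\Delta\ge x)\le me^{-x^2/(2n)}$, so $\E\Delta\le C\sqrt{nL}$. It is feasible to take the half action throughout the first $n-\Delta$ cycles. Hence
\begin{equation}\label{eq:optlow}
\E\,\OPT\ge(1/2+\varepsilon)T-CB_q .
\end{equation}

\paragraph{Step 2 (The signs cannot be balanced).} We claim that with probability at least $1-1/n$, every window $J$ and every $y\in\RR^n_+$ satisfy
\begin{equation}\label{eq:signs}
\max_j\sum_{i=1}^ny_i\sigma_{ij}\ge6\varepsilon\sum_{i\in J}y_i-\frac{\|y\|_\infty}n .
\end{equation}
Estimates of this kind are known from the study of random polytopes~\cite{GH}; we give a direct proof.

Fix $y$, $J$ and $j$. For a block $A$, the symmetric variable $\Sigma=\sum_{i\in A}y_i\sigma_{ij}$ has $\E\Sigma^4\le3(\E\Sigma^2)^2$. By the Paley--Zygmund inequality, with probability at least $3/32$,
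\[
\Sigma\ge\tfrac12\Big(\sum_{i\in A}y_i^2\Big)^{1/2}\ge6\varepsilon\sum_{i\in A}y_i .
\]
The sum over the cycles outside $J$ is nonnegative with probability at least $1/2$. So $\sum_iy_i\sigma_{ij}\ge6\varepsilon\sum_{i\in J}y_i$ with probability at least $22^{-a}\ge m^{-1/2}$. The probability that this fails for all $j$ is at most $e^{-\sqrt m}$.

Take a union bound over the windows and over $y\in\{0,1/n^2,\dots,1\}^n$. Since $m\ge n^3$, the failure probability is at most $n(n^2+1)^ne^{-n^{3/2}}\le1/n$. Rounding a vector with $\|y\|_\infty=1$ up to this grid changes the left side of \eqref{eq:signs} by at most $1/n$. The claim follows by homogeneity.

\paragraph{Step 3 (The gains can only double).} Fix signs that satisfy \eqref{eq:signs}. Let $y_i\in[0,q]$ be the expected number of half actions that the algorithm takes in cycle $i$. At the end of any cycle $s$,
\begin{equation}\label{eq:id}
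Q_{sq,j}-2R_{sq}=\sum_{i\le s}y_i\sigma_{ij}-2\varepsilon\sum_{i\le s}y_i .
\end{equation}
For $s\le n/2$, Lemma~\ref{lem:safe} bounds the left side by $6H$. Let $\Gamma_r$ be the sum of $y_i$ over the first $r$ windows. Apply \eqref{eq:signs} to window $r$, with the later coordinates of $y$ set to zero. This gives
\[
6\varepsilon(\Gamma_r-\Gamma_{r-1})-\varepsilon\Gamma_r\le2\varepsilon\Gamma_r+6H .
\]
Thus $\varepsilon\Gamma_r\le2\varepsilon\Gamma_{r-1}+2H$, and $\varepsilon\Gamma_\Lambda\le2^{\Lambda+1}H\le2B_q$.

Now use \eqref{eq:id} with $s=n$. We have $Q_{Tj}\le T$, and \eqref{eq:signs} gives $\max_j\sum_iy_i\sigma_{ij}\ge-q$. At most $3T/4$ periods lie outside the windows, so
\[
R_T\le T/2+\tfrac34\varepsilon T+2B_q+q .
\]
The signs that violate \eqref{eq:signs} add at most $T/n=q\le B_q$ to the expected reward. By \eqref{eq:optlow}, the regret is at least $\varepsilon T/4-CB_q$, which is at least $cB_q\sqrt\Lambda$ when $\Lambda_0$ is large. Since $B_q\sqrt{n/L}\ge T$, this proves the claim. \qed

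\subsection{Proof of Proposition~\ref{prop:one}}

Each cycle has $q/2$ full requests of value $1/2$, followed by $q/2$ full requests of value $1$. At most $T/2$ requests can be accepted, and $\OPT=T/2$. So each accepted request of value $1/2$ adds $1/2$ to the regret.

By Lemma~\ref{lem:safe}, for $t\le T/2$ both
\[
c_t=R_t-\tfrac12\sum_{s\le t}v_s+H\qquad\text{and}\qquad g_t=\tfrac12(t+4H-Q_{t1})
\]
are nonnegative. Their sum $W_t$ starts at $3H$. Accepting a request of value $v$ with probability $x$ changes $c_t$ by $v(x-\frac12)$ and $g_t$ by $\frac12-x$. So $W_t$ is constant in the second half of a cycle. In the first half, the increase of $W_t$ equals the decrease of $c_t$, and is therefore at most the value of $W_t$ at the start of the cycle. Hence $W_{rq}\le3\cdot2^rH\le3q$.

Let $n_r$ be the expected number of requests of value $1/2$ accepted in the first $r$ cycles. Then $W_{rq}-W_0=\frac12(rq/4-n_r)$, and so $n_r/2\ge rq/8-3q$. \qed

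\section{Proofs in Section~\ref{sec:ext}}

\subsection{Proof of Theorem~\ref{thm:ro}}

Let $\bar P$ be the empirical distribution of the requests. Follow the proof of Theorem~\ref{thm:main} with $r=0$, $k=1$ and $\delta=0$. In both uses of Lemma~\ref{lem:mix}, each nonzero $\phi_t$ has the form $D^F(\mu^F|\cdot)-D^F(\nu_t|\cdot)$. Here $F\in(0,\infty]$ is fixed, $\nu_t$ is determined by the past, and $\|\nu_t-\mu^F\|_1\le a$. It suffices to show that $\E\peak(\phi_t(\gamma_t))\le CaB_1$ for such functions.

By the optimality of $\mu^F$, there are subgradients $\one-g(\gamma)$ of $D^F(\cdot|\gamma)$ at $\mu^F$, with $g(\gamma)\in[0,\alpha]^m$, whose mean $\one-\bar g$ satisfies $(\one-\bar g)^\top(\nu-\mu^F)\ge0$ for all $\nu\ge0$. In particular $\bar g\le\one$, so each coordinate of $g$ has variance at most $\alpha$. Each nonzero $\phi_t$ satisfies $\phi_t(\gamma)\le(\nu_t-\mu^F)^\top(g(\gamma)-\bar g)$.

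Let $\bar g_n$ be the mean of $g$ over the last $n=T-t+1$ requests. Given the past, the mean of $\phi_t(\gamma_t)$ is at most $a\min\{1,\|\bar g_n-\bar g\|_\infty\}$. Exponential moments under sampling without replacement are at most those under sampling with replacement \cite[Theorem~4]{Hoe}, so Bernstein's inequality applies. With a union bound over the coordinates, it gives
\[
\E\min\{1,\|\bar g_n-\bar g\|_\infty\}\le C\sqrt{\alpha L/n}.
\]
Summing over $n$ bounds the contribution of the conditional means by $CaB_1$. By Doob's inequality, the martingale part contributes at most $2a\sqrt T$. \qed

\subsection{Proof of Theorem~\ref{thm:rel}}

The second step of a stage exceeds the per-period budget by at most $h$ in total, and the first step saves $h$. So the algorithm is feasible. We may assume $124B_1<T$. Then
\[
h\ge90\alpha,\qquad\theta\alpha\le1/6,\qquad\theta^2\alpha T\le L/4 .
\]
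Let $\mu^*$ minimize $\E D_t(\mu)$ over $\mu\ge0$, let $d^*$ be the minimum, and put $s=\|\mu^*\|_1$. Then $\E f_t^*(\mu^*)=d^*-s\ge0$ and $\E\,\OPT\le Td^*$. Fix a stage whose first step fits in the horizon, and condition on the history before it. Below, $y$ denotes the value at the end of the first step.

\paragraph{Step 1 (The initial price).} Consider the last update that starts from a value at most $s$. Since $s\one\ge\mu^*$, we have
\[
y\le s+\frac{\alpha s}h+\frac1{mh}\sum_tf_t^*(\mu^*),
\]
where the sum is over the first step. Hence $\E y\le2d^*$.

Suppose $s>0$. Let $\nu=\frac s{4m}\one$ and $z_t=f_t^*(\nu)-f_t^*(\nu+\mu^*)\in[0,\alpha s]$. Then $\E z_t\ge(d^*-s/4)-(d^*-s)=3s/4$. If $y<s/(4m)$, then $\sum_tz_t\le mhy<hs/4$. By Chebyshev's inequality, this has probability at most $3\alpha/h\le1/30$.

\paragraph{Step 2 (A stage rarely ends).} Write $b_t=b_t(x_t)$, and let $\hat\mu$ be the price when the stage or the horizon ends. By feasibility, $\sum_t(b_{tj}-1)^2\le2\alpha T$. Using $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, and summing over the second step, we get for $y>0$
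\begin{equation}\label{eq:prod}
\ln\frac{m\hat\mu_j}y\ge\theta\sum_t(b_{tj}-1)-\frac L2,\qquad\|\hat\mu\|_1-y=\theta\sum_t\mu_t^\top(b_t-\one).
\end{equation}
The identity also holds when $y=0$. Let $\Psi(\mu)=\sum_j(\mu_j^*\ln(\mu_j^*/\mu_j)-\mu_j^*+\mu_j)$. Each summand is nonnegative and is at least $\mu_j/2-\mu_j^*$.

Suppose that $y>0$ and $s\le4my$. The initial value of $\Psi$ is at most $2sL+y$. By \eqref{eq:prod}, $\Psi$ increases by at most $\theta\sum_t(\mu_t-\mu^*)^\top(b_t-\one)+sL/2$. Each term of this sum is at most $D_t(\mu^*)-D_t(\mu_t)$, whose conditional mean is nonpositive. Hence $\E[\Psi(\hat\mu)\mid y]\le11mLy\le11m^2y$.

If the stage ends, \eqref{eq:prod} gives $\hat\mu_j\ge e^{7L}y/m\ge1000m^6y$ for some $j$, and so $\Psi(\hat\mu)\ge496m^6y$. By Markov's inequality, this has probability at most $1/40$.

It remains to treat $y=0$. Let $\pi=\Pr(v_t>0)$. The event $y=0$ has probability $(1-\pi)^h$, and ending the stage takes at least $h/(2\alpha)$ later requests with $v_t>0$. Both happen with probability at most $(1-\pi)^h\,2\alpha\pi T/h\le2\alpha T/h^2\le1/450$.

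Altogether, a stage ends with probability less than $1/4$. So stage $i$ is reached with probability at most $4^{-i}$.

\paragraph{Step 3 (The reward).} By \eqref{eq:prod}, the second step earns at least $\sum_tD_t(\mu_t)-y/\theta$, and each $D_t(\mu_t)$ has conditional mean at least $d^*$. Compared with earning $d^*$ in every period, a stage therefore loses at most $hd^*+2d^*/\theta\le2hd^*$ in expectation. Summing over the stages gives $\E R\ge d^*(T-4\lceil30B_1\rceil)\ge d^*(T-124B_1)$, which proves the theorem. \qed

\end{document}
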